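\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf FINITE ENERGY HALF-MONOPOLE AND MULTIMONOPOLES OF ARBITRARY REAL CHARGE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the SU(2) Bogomol'nyi equations have finite energy solutions of every real magnetic charge $\nu>0$. The solutions are smooth away from one or more parallel lines, around which the gauge field has a prescribed holonomy. Their Higgs field is bounded and tends to unit length, and their energy is exactly $4\pi\nu$. They include an axially symmetric half-monopole and mirror symmetric multimonopoles made of any number of separated half-monopoles. For the axially symmetric solutions we find the Higgs field on the axis in closed form. We also prove that a finite energy configuration which is singular only on a half-axis must have integer charge.
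\end{abstract}

\section{Introduction}

Smooth monopoles of the SU(2) Yang-Mills-Higgs (YMH) theory have integer charge \cite{tHP}. In the Bogomol'nyi-Prasad-Sommerfield (BPS) limit the axially symmetric ones are known exactly \cite{axial}, and all solutions of the Bogomol'nyi equations are described by rational maps \cite{Don84,Jarvis}.

Configurations of one-half winding number were exhibited in Ref.~\cite{HMS}, without solving the field equations. Teh and Wong \cite{TW} then found exact Bogomol'nyi solutions of charge $\frac12m$, $m$ a natural number, with string singularities on the $z$-axis. These have infinite energy, and their Higgs field diverges at the origin and has zero vacuum expectation value. Half-monopoles of finite energy with a string on one half of the axis were later reported in Ref.~\cite{TNW} and extended in Ref.~\cite{later}. That evidence is numerical.

Singularities of codimension two are known to allow fractional instanton number \cite{FHP,SS}, and Sun has studied the Bogomol'nyi equations with such a singularity along a closed knot \cite{Sun}. We know of no earlier existence proof for a finite energy monopole of non-integer charge in flat space.

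In this paper we construct such monopoles for every real charge $\nu>0$. The charge may be divided arbitrarily among any finite number of parallel strings. For a single string the solution is axially symmetric, and on the axis
\begin{equation}
|\Phi|=\sum_{k=0}^{\infty}\frac{2|z|}{z^2+\pi^2\left(k+\frac{1+\nu}{2}\right)^2}.
\label{main}
\end{equation}
The case $\nu=\frac12$ is a half-monopole with exactly half the energy of the BPS 1-monopole. Our strings are complete lines, and we show that a half-axis is not enough.

Section 2 fixes the conventions and proves the obstruction for a half-axis. The ansatz is set up and solved in section 3, and the energy, charge and holonomy are computed in section 4. Section 5 treats the axially symmetric half-monopole and proves Eq.~(\ref{main}). The multimonopoles are described in section 6, and section 7 contains some comments.

\section{The SU(2) YMH Theory}

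We consider static fields with $A_0=0$, unit gauge coupling and no Higgs potential. Write $\Phi=\Phi^a\sigma_a/2i$ and $|\Phi|^2=\Phi^a\Phi^a$, and similarly for $A_i$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$. The energy is
\begin{equation}
E=\frac12\int\left(|B|^2+|D\Phi|^2\right)d^3x,
\end{equation}
where the integral is over the complement of the strings. The Bogomol'nyi equations $B_i=D_i\Phi$ imply the second order field equations, and also
\begin{equation}
\Delta|\Phi|^2=2|D\Phi|^2 .
\label{bochner}
\end{equation}

Let $S_R$ be the sphere $r=R$ with its points on the strings removed. With $\hat\Phi=\Phi/|\Phi|$, the 't~Hooft tensor and the enclosed charge are
\begin{equation}
{\cal F}_{ij}=\hat\Phi^aF^a_{ij}-\epsilon^{abc}\hat\Phi^aD_i\hat\Phi^bD_j\hat\Phi^c,
\qquad M(R)=\frac1{4\pi}\int_{S_R}{\cal F}.
\end{equation}
Up to a sign convention this is the charge used in Ref.~\cite{TW}. We say that a configuration has charge $M_\infty$ if $T^{-1}\int_T^{2T}|M(R)-M_\infty|\,dR\to0$ as $T\to\infty$.

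\begin{theorem}\label{nogo}
Let $(A,\Phi)$ be smooth away from the closed negative $z$-axis $\ell$. Suppose that $E<\infty$ and that $|\Phi|$ has a positive lower bound at large $r$. Then $M(R)$ is an integer for almost every large $R$.
\end{theorem}

\begin{proof}
For almost every large $R$ the energy density is integrable on $S_R$, and hence so is ${\cal F}$. The points of the ball $r\le R$ at distance $\varepsilon$ from $\ell$ form a disc $\Sigma_\varepsilon$, a cylinder closed by a hemisphere. Its boundary is a small circle on $S_R$. Put
\[
I(\varepsilon)=\int_{\Sigma_\varepsilon}|B|+\oint_{\partial\Sigma_\varepsilon}|D\Phi| .
\]
For $0<\varepsilon<\delta$ the discs sweep out a volume $O(\delta^2)$ and the circles an area $O(\delta^2)$. The Cauchy-Schwarz inequality gives $\int_0^\delta I\,d\varepsilon=o(\delta)$, so $I(\varepsilon_k)\to0$ for some sequence $\varepsilon_k\to0$.

The holonomy of $A$ around $\partial\Sigma_\varepsilon$ is $1+O(\int_{\Sigma_\varepsilon}|B|)$. Projecting $A$ onto the eigenlines of $\hat\Phi$ changes it by $O(|D\Phi|)$ and gives two U(1) connections of curvature $\pm\frac i2{\cal F}$. Their holonomies around $\partial\Sigma_{\varepsilon_k}$ therefore tend to 1. By Stokes' theorem on $S_R$ they tend to $e^{\pm2\pi iM(R)}$.
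\end{proof}

No field equation was used, so the theorem holds for any non-negative Higgs potential. It is an elementary relative of the limit holonomy theorem of Ref.~\cite{SS}, and it leads us to use strings without an endpoint.

\section{The Magnetic Ansatz}

Put $\zeta=x_1+ix_2$ and $z=x_3$. Let $H$ be a positive Hermitian $2\times2$ matrix function of determinant one, which we call a metric. We write $H(v)=v^\dagger Hv$ and $J_i=H^{-1}\partial_iH$. The ansatz is Yang's \cite{Yang},
\begin{equation}
A_{\bar\zeta}=0,\qquad A_\zeta=J_\zeta,\qquad A_z=\tfrac12J_z,\qquad \Phi=-\tfrac i2J_z .
\label{ansatz}
\end{equation}
The complex gauge transformation $H^{1/2}$ turns these into real SU(2) fields. Since $D_{\bar\zeta}=\partial_{\bar\zeta}$ commutes with $D_z-i\Phi=\partial_z$, two of the Bogomol'nyi equations hold identically. The third is
\begin{equation}
Y(H):=\partial_zJ_z+4\partial_{\bar\zeta}J_\zeta=0 .
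\label{yang}
\end{equation}
For matrices let $Q^*=H^{-1}Q^\dagger H$ and $\|Q\|^2=\frac12\tr QQ^*$, and put $\|J\|^2=\|J_z\|^2+4\|J_\zeta\|^2$. Then $|\Phi|=\|J_z\|$. Metrics take values in hyperbolic space, with line element $\|H^{-1}dH\|$ and distance given by $2\cosh d(H,K)=\tr K^{-1}H$. Metrics at bounded distance define equivalent norms. Throughout, $C$ denotes a constant which may change from line to line.

In any constant basis of unit determinant a metric has the form
\begin{equation}
H(y)=e^{G}|y_1|^2+e^{-G}|y_2+by_1|^2 .
\label{tri}
\end{equation}
With $N=\left(\begin{smallmatrix}1&0\\ b&1\end{smallmatrix}\right)$, direct calculation gives
\begin{equation}
NJ_iN^{-1}=\begin{pmatrix}\partial_iG&e^{-2G}\partial_i\bar b\\ \partial_ib&-\partial_iG\end{pmatrix},
\label{Jtri}
\end{equation}
\begin{align}
\|Y(H)\|^2={}&\left(\Delta G+e^{-2G}(|b_z|^2+4|b_{\bar\zeta}|^2)\right)^2\nonumber\\
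&+e^{2G}\left|\partial_z(e^{-2G}b_z)+4\partial_\zeta(e^{-2G}b_{\bar\zeta})\right|^2 .
\label{Ytri}
\end{align}

\subsection*{Standard facts}

Eq.~(\ref{yang}) is the Hermitian Yang-Mills equation on $\R^3\times S^1$ for circle invariant metrics. We use three known results.
\begin{itemize}
\item[(D)] On a bounded smooth domain, Eq.~(\ref{yang}) has a unique solution with any given smooth boundary values \cite{Don92}. (Circle invariance and $\det H=1$ follow from the uniqueness proved there.)
\item[(I)] If $H$ solves Eq.~(\ref{yang}) on the unit ball, then each derivative of $H$ is bounded on any smaller ball in terms of $\sup\tr H$ \cite{BS}.
\item[(P)] A bounded subharmonic function on the complement of finitely many lines in a domain of $\R^3$ extends subharmonically, and its Laplacian gives the lines no mass. A non-negative superharmonic function $V$ on $\R^3$ is a non-negative constant plus the Newtonian potential of $-\Delta V$ \cite{AG}.
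\end{itemize}

We also need the comparison inequalities of Donaldson and Simpson \cite{Don92,Simpson}. Let $Y(H)=0$, let $K$ be any metric, and put $h=K^{-1}H$ and $Z=J-J^K$, where $J^K=K^{-1}\partial K$. With adjoints taken in $K$ we have $hZ_z=(\partial_zh)^*$ and $hZ_\zeta=(\partial_{\bar\zeta}h)^*$. Hence
\[
\Delta\tr h=\tr(Z_z^*hZ_z)+4\tr(Z_\zeta^*hZ_\zeta)-\tr\left(hY(K)\right).
\]
The sum of the first two terms is at least $|\nabla\tr h|^2/\tr h$, and also at least $2\|Z\|^2/\tr h$. Therefore
\begin{equation}
\Delta\log\tr h\ge-\|Y(K)\|,\qquad
\Delta\tr h\ge\frac{2\|Z\|^2}{\tr h}-\|Y(K)\|\tr h .
\label{comp}
\end{equation}
In particular $\cosh d(H,K)$ is subharmonic when both metrics are solutions.

\subsection*{The boundary conditions}

Choose distinct points $p_1,\dots,p_m\in\mathbb C$, real numbers $\nu_j>0$ and complex numbers $c_j\ne0$. Put $\nu=\sum\nu_j$ and $\rho_j=|\zeta-p_j|$. The strings are the lines $\rho_j=0$, and $X$ is their complement. The function
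\begin{equation}
u=z-\sum_j\nu_j\operatorname{arcsinh}\frac z{\rho_j},\qquad
u_z=1-\sum_j\frac{\nu_j}{\sqrt{\rho_j^2+z^2}},
\end{equation}
is harmonic on $X$, so $H_{\rm ab}={\rm diag}(e^{-u},e^u)$ is a solution. It describes Dirac monopoles of charges $\nu_j$, whose point singularities we now remove.

Fix $\delta>0$ so that the discs $\rho_j\le3\delta$ are disjoint. Let $\chi_j(\rho_j)$ be a cutoff equal to 1 for $\rho_j\le2\delta$ and to 0 for $\rho_j\ge3\delta$. Put $b_\pm=\sum\chi_jc_j^{\pm1}$ and
\begin{equation}
\begin{aligned}
H_+(v)&=e^{-u}|v_1+b_+v_2|^2+e^u|v_2|^2,\\
H_-(v)&=e^{-u}|v_1|^2+e^u|v_2+b_-v_1|^2 .
\end{aligned}
\end{equation}
In the tube $\rho_j<2\delta$ use the components $y_1=v_1+c_jv_2$, $y_2=v_2$, and write $G=g-\nu_j\log\rho_j$. There $H_\pm$ have the form (\ref{tri}) with
\[
\begin{aligned}
g_+&=-u+\nu_j\log\rho_j, & b&=0,\\
g_-&=u+\nu_j\log\rho_j-\log|c_j|^2, & b&=-1/c_j .
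\end{aligned}
\]
The function $g_\pm$ is smooth across the string for $\pm z>0$. Let $\eta(z)$ be smooth, equal to 0 for $z\le\frac14$ and to 1 for $z\ge\frac12$. We join $H_+$ to $H_-$ in the tube by taking
\begin{equation}
g=\eta(z)g_++\eta(-z)g_-,\qquad b=-\eta(-z)/c_j .
\label{core}
\end{equation}

Let $H_0$ be a smooth metric on $X$ which equals $H_\pm$ for $\pm z\ge1$, equals $H_{\rm ab}$ for large $|\zeta|$, and is given by (\ref{core}) for $\rho_j\le\delta$. These prescriptions agree on their overlaps. The remaining region has compact closure in $X$, and we fill it in arbitrarily. We write $J^0=H_0^{-1}\partial H_0$.

By Eq.~(\ref{Ytri}), $\|Y(H_0)\|$ is bounded for $|z|\le1$, because in (\ref{core}) $g$ is smooth and $b$ depends only on $z$. For $|z|\ge1$ it vanishes unless $2\delta\le\rho_j\le3\delta$ for some $j$, and there it is $O(e^{-|u|})$. Thus $\|Y(H_0)\|\le Ce^{-r/2}$. The Newtonian potential $W$ of a smooth majorant then satisfies
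\begin{equation}
-\Delta W\ge\|Y(H_0)\|,\qquad 0<W\le C/(1+r).
\end{equation}
By Eq.~(\ref{Jtri}), $\|J^0_z\|$ is bounded, and it equals $|u_z|$ outside a bounded set.

\begin{theorem}\label{exist}
Eq.~(\ref{yang}) has exactly one smooth solution $H$ on $X$ for which $d(H,H_0)$ is bounded and tends to zero at infinity. For all $x\in\R^3$ it satisfies
\begin{equation}
\int\frac{\|J-J^0\|^2(x')}{|x-x'|}\,d^3x'\le\frac C{1+|x|},\qquad
\int\|J-J^0\|^2\,d^3x<\infty .
\label{key}
\end{equation}
\end{theorem}

\begin{proof}
Exhaust $X$ by bounded smooth domains, and use (D) to solve on each with boundary values $H_0$. By (\ref{comp}) and the maximum principle, each solution satisfies $\log\cosh d(H,H_0)\le W$. By (I), a subsequence converges to a solution on $X$ with the same bound.

For two solutions as in the statement, $\cosh d-1$ is bounded, subharmonic and zero at infinity. It vanishes by (P).

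Now take $h=H_0^{-1}H$ and $V=CW-(\tr h-2)$ with $C$ large. Then $0\le V\le CW$, and (\ref{comp}) gives $-\Delta V\ge C^{-1}\|J-J^0\|^2$. The first estimate follows from (P). Multiplying it by $|x|\to\infty$ and using Fatou's lemma gives the second.
\end{proof}

Jarvis \cite{Jarvis} constructed the integer charge monopoles by deforming an approximate metric. The barrier argument above is the one used for Hermitian Yang-Mills metrics and for singular harmonic maps in Ref.~\cite{barrier}.

\section{Energy, Charge and Holonomy}

\begin{theorem}\label{props}
The Bogomol'nyi solution of Theorem \ref{exist} has these properties.
\begin{itemize}
\item[(a)] $|\Phi|\le1$ on $X$, and $|\Phi|\to1$ uniformly as $r\to\infty$.
\item[(b)] $E=4\pi\nu$.
\item[(c)] $M_\infty=\nu$.
\item[(d)] At every height $z$, the eigenvalues of the holonomy around the circle $\rho_j=\varepsilon$ tend to $e^{\pm i\pi\nu_j}$ as $\varepsilon\to0$.
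\end{itemize}
\end{theorem}

\begin{proof}
(a) The translate $H^t(\zeta,z)=H(\zeta,z+t)$ is also a solution, so $\cosh d(H,H^t)$ is subharmonic. By the triangle inequality and the properties of $\|J_z^0\|$, the distance $d(H,H^t)$ is bounded and has upper limit at most $|t|$ at infinity. By (P) it is at most $|t|$ everywhere. Letting $t\to0$ gives $|\Phi|\le1$.

For the limit, consider the ball of radius $\delta/2$ about a distant point $x$. If the ball lies in a tube $\rho_j\le2\delta$, use the constant basis in which $H_\pm={\rm diag}(e^{-u},e^u)$. Otherwise use the original basis. In both cases $H$ is at distance $o(1)$ from a diagonal metric as $|x|\to\infty$. Uniformly on the ball we then have $\sigma_3^*=\sigma_3+o(1)$, and also $J_z^0=-\sigma_3+o(1)$.

The metrics $H^t$ and $e^{-t\sigma_3/2}He^{-t\sigma_3/2}$ are both solutions. The order $t^2$ term of the hyperbolic cosine of their distance shows that
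\[
\left\|J_z+\tfrac12(\sigma_3+\sigma_3^*)\right\|^2
\]
is subharmonic. This function is bounded, and its mean over the ball tends to zero by (\ref{key}). By (P) its value at $x$ tends to zero, so $|\Phi(x)|\to1$.

(b) Put $\omega=1-|\Phi|^2$. By (a), Eq.~(\ref{bochner}) and (P),
\begin{equation}
\omega(x)=\omega_\infty+\frac1{2\pi}\int\frac{|D\Phi|^2(x')}{|x-x'|}\,d^3x'\le1,\qquad\omega_\infty\ge0 .
\label{riesz}
\end{equation}
Average this over the ball of radius $t/2$ about $(t,0,0)$, with $t$ large. There $|\omega-(1-u_z^2)|\le C\|J-J^0\|$, so by (\ref{key}) the mean of $\omega$ is $2\nu/t+O(t^{-3/2})$. The mean of $t/|x-x'|$ is at most 3, and tends to 1 for each $x'$. Fatou's lemma gives $\omega_\infty=0$ and $E=\int|D\Phi|^2<\infty$. Dominated convergence then gives $E/2\pi=2\nu$.

(c) Since $\Phi^aB^a_i=-\frac12\partial_i\omega$, Eq.~(\ref{riesz}) shows that for almost every $R$ the flux of $\Phi^aB^a_i$ through $S_R$ is the energy inside $S_R$. This tends to $4\pi\nu$. For large $R$ the flux differs from $4\pi M(R)$ by at most $C\int_{S_R}(\omega|D\Phi|+|D\Phi|^2)$. On the shell $T<r<2T$ we have $\int\omega^2\le\int\omega\le CT^2$ and $\int|D\Phi|^2=o(1)$. The mean of the difference over $T<R<2T$ therefore tends to zero.

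(d) Near the $j$th string write $\rho=\rho_j$, and let $K={\rm diag}(\rho^{-\nu_j},\rho^{\nu_j})$ in the $y$ basis. We claim that, for bounded $z$,
\begin{equation}
\rho\|J-J^K\|\le C,\qquad \rho\|J-J^K\|\to0\quad\text{as }x\to x_0 ,
\label{near}
\end{equation}
where $x_0$ is any point of the string and $x$ stays in a cone $|x-x_0|\le C\rho$.

Indeed $d(H,K)$ is bounded. Apply (I) to the ball of radius $\rho/2$ about $x$, after rescaling the ball and the two basis vectors. This bounds $\rho(J-J^K)$ and its rescaled derivatives on a smaller ball. Eq.~(\ref{Jtri}) gives $\rho\|J^0-J^K\|=O(\rho+\rho^{\nu_j})$. The first integral in (\ref{key}) converges at $x_0$, so the mean of $\rho^2\|J-J^0\|^2$ over the ball tends to zero. Together with the derivative bound this proves (\ref{near}).

Along a horizontal circle the connection is $J_\zeta d\zeta$. By (\ref{near}) its holonomy, in a $K$-orthonormal frame, tends to that of $J^K_\zeta d\zeta=-\frac12\nu_j\sigma_3\,d\zeta/(\zeta-p_j)$. The latter is $e^{i\pi\nu_j\sigma_3}$.
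\end{proof}

The limiting holonomy rotates the adjoint fields by the angle $2\pi\nu_j$. A string with non-integer $\nu_j$ therefore cannot be gauged away.

\section{The Axially Symmetric Half-Monopole}

Take a single string with $p_1=0$ and $c_1=1$. We may choose $H_0$ real, dependent only on $\rho=|\zeta|$ and $z$, and smooth in $\nu$. Rotations and the map $H(\zeta,z)\mapsto\overline{H(\bar\zeta,z)}$ preserve Eq.~(\ref{yang}). By uniqueness $H$ is then also real and dependent only on $(\rho,z)$. The half-monopole is the case $\nu=\frac12$, but we keep $\nu$ general. Let $\mathbf e$ be the vector with $y=(0,1)$, that is $v=(-1,1)$.

\begin{theorem}\label{axis}
Let $\alpha=\frac12(1+\nu)$ and $\psi=\Gamma'/\Gamma$. For every real $z$,
\begin{align}
a(z):=\lim_{\rho\to0}\rho^{-\nu}H(\mathbf e)&=\frac{(2\pi)^{1-\nu}}{|\Gamma(\alpha+iz/\pi)|^2},\label{gamma}\\
\lim_{\rho\to0}|\Phi|=\left|\frac{a'(z)}{a(z)}\right|&=\frac2\pi\left|\operatorname{Im}\psi(\alpha+iz/\pi)\right| .\label{digamma}
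\end{align}
\end{theorem}

The series for $\psi$ turns Eq.~(\ref{digamma}) into Eq.~(\ref{main}). To prove the theorem we show that $a$ is an entire function and locate its zeros. Eq.~(\ref{yang}) is now the Ernst equation, as in the work of Forg\'acs, Horv\'ath and Palla \cite{axial}. We use its linear system \cite{BZM}, and borrow from Ref.~\cite{NM} the idea of integrating that system along the axis and around a large arc.

\subsection*{Step 1. Regularity at the axis}

Write $H$ as in (\ref{tri}) with $G=g-\nu\log\rho$, and put $\beta=e^{-G}\nabla b$. In an orthonormal frame $J_i=G_i\sigma_3+\beta_i\sigma_1$, for $i=\rho,z$. Thus $|\Phi|^2=g_z^2+\beta_z^2\le1$, and Eq.~(\ref{Ytri}) becomes
\begin{equation}
\Delta g=-|\beta|^2,\qquad
\partial_\rho(\rho e^{-G}\beta_\rho)=-\rho\,\partial_z(e^{-G}\beta_z).
\label{ernst}
\end{equation}
We work near a bounded piece of the axis. There $g$ is bounded, and $\beta_\rho=O(1/\rho)$ by (\ref{near}).

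The bounded field $\Phi$ solves the linear equation $D_iD_i\Phi=0$. Its coefficients are controlled on the rescaled balls used for (\ref{near}), so $\rho D\Phi$ and its rescaled derivatives are bounded. The integral in (\ref{riesz}) converges on the axis, so as before $\rho|D\Phi|\to0$ as $\rho\to0$ at each fixed $z$.

The quantity $e^G\partial_z(e^{-G}\beta_z)$ is a component of $D_z\Phi$. The right side of the second equation in (\ref{ernst}) is therefore $O(\rho^\nu)$. Since $\rho e^{-G}\beta_\rho\to0$ at the axis, integration gives $\beta_\rho=O(1)$. Now $g$ and $\Delta g$ are bounded, so $g$ extends across the axis as a $C^{1,1/2}$ function. In particular $a(z)=e^{-g(0,z)}$ exists and is positive.

Comparing $D_\zeta\Phi$ with $D_{\bar\zeta}\Phi$ in (\ref{ansatz}) gives $\|[J_\rho,J_z]\|\le C|D\Phi|$, that is, $|G_\rho\beta_z-G_z\beta_\rho|\le C|D\Phi|$. Since $\rho G_\rho\to-\nu$, we obtain $\beta_z\to0$. Hence $|\Phi|\to|a'/a|$. Finally, $d(H,H_0)\to0$ at infinity gives
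\begin{equation}
a(z)\sim e^{|z|}(2|z|)^{-\nu},\qquad z\to\pm\infty .
\label{aasym}
\end{equation}

\subsection*{Step 2. The linear system}

On the half-plane $\rho>0$ put $J=J_\rho d\rho+J_zdz$ and $*J=J_\rho dz-J_zd\rho$. For $w\in\mathbb C$ consider
\begin{equation}
ds=-\Omega s,\qquad \Omega=\frac\rho{2\Lambda}(\lambda J-*J),
\label{lax}
\end{equation}
where $\Lambda^2=(w-z)^2+\rho^2$ and $\lambda=\rho/(\Lambda+w-z)$. Equivalently $\Omega=k_1J-k_2\rho*\!J$, with $k_2=1/(2\Lambda)$ and $k_1=\frac12-(w-z)k_2$. The system is flat because $dJ=-J\wedge J$, $d(\rho*\!J)=0$, and
\[
k_1^2+\rho^2k_2^2=k_1,\qquad\partial_\rho k_1=\rho\,\partial_zk_2,\qquad\partial_zk_1=-\rho\,\partial_\rho k_2 .
\]
The forms $\Omega$ on the two sheets $\pm\Lambda$ add up to $J$. It follows that $s^THs'$ is constant for solutions $s,s'$ on opposite sheets. Also, $\hat s=i\sigma_2Hs$ is a solution on the sheet opposite to that of $s$.

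For a diagonal solution ${\rm diag}(e^{-q},e^q)$, the orthonormal components $t=(e^{-q/2}s_1,e^{q/2}s_2)$ obey
\begin{equation}
dt=-\tfrac12\sigma_3t\,dU,\qquad dU=\frac{(w-z)\,dq+\rho*\!dq}\Lambda .
\label{diag}
\end{equation}
For $K$ we have $q=\nu\log\rho$ and $U=\nu\log\lambda$.

We compare $H$ with diagonal metrics by a Volterra estimate. Consider
\begin{equation}
\tau'=\left[{\rm diag}(-f',0)+{\cal R}\right]\tau,\qquad0<\theta\le\theta_1 .
\label{ode}
\end{equation}
Suppose that ${\cal R}$ is integrable, that $\operatorname{Re}f\to-\infty$ as $\theta\to0$, and that $\operatorname{Re}(f(\theta')-f(\theta))\le C_0$ for $\theta'\le\theta$. A solution with $\tau(0^+)=(0,1)$ is the same as a bounded solution of
\[
\tau(\theta)=(0,1)+\int_0^\theta{\rm diag}\left(e^{f(\theta')-f(\theta)},1\right){\cal R}\tau\,d\theta' .
\]
Iteration shows that there is exactly one, and that
\begin{equation}
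|\tau-(0,1)|\le\exp\Big(e^{C_0}\int|{\cal R}|\Big)-1 .
\label{volterra}
\end{equation}

Take a compact segment of the axis not containing $w$, and the sheet on which $\Lambda\to w-z$ there. Let $t$ be the $K$-orthonormal components of $s$. Along any path, $\tau=\lambda^{-\nu/2}t$ satisfies (\ref{ode}) with $f=\nu\log\lambda$ and $|{\cal R}|\le C\rho\|J-J^K\|$. This is bounded by (\ref{near}), so there is a unique solution with $\tau\to(0,1)$ along one horizontal line. On vertical segments $\int|{\cal R}|\,dz\to0$ as $\rho\to0$, by (\ref{near}) and dominated convergence. The limit therefore holds uniformly along the segment:
\begin{equation}
s=\big(2(w-z)\big)^{-\nu/2}\,\mathbf e+o(\rho^{\nu/2})\quad\text{in the norm of }H .
\label{norm}
\end{equation}
The Volterra series shows that $s$ is holomorphic in $w$.

\subsection*{Step 3. The function $a$ is entire}

The region $\rho>0$, $r>|w|$ is simply connected and carries a branch $\Lambda_+$ with positive real part. Let $s_S$ be the solution on the sheet $\Lambda_+$ normalized by (\ref{norm}) on the southern axis. Let $s_N$ be the solution on the sheet $-\Lambda_+$ normalized on the northern axis, with $z-w$ in place of $w-z$. Both powers take their principal values. Then
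\begin{equation}
{\cal A}(w)=s_S^THs_N
\end{equation}
is independent of $(\rho,z)$ and entire in $w$.

For real $w$ both solutions extend to the whole half-plane, and their normalizations hold for all $z<w$ and all $z>w$ respectively. Transport them from the axis to $(\rho,z)=(\varepsilon,w)$ along quarter circles of radius $\varepsilon$ about $(0,w)$. In terms of the angle $\theta$ from the axis, $|\lambda|=\tan\frac\theta2$ and $|{\cal R}|\le C\rho\|J-J^K\|$. By (\ref{near}), $\int|{\cal R}|\,d\theta\to0$ as $\varepsilon\to0$. By (\ref{volterra}) both solutions equal $\varepsilon^{-\nu/2}\mathbf e+o(1)$ at the end point, in the norm of $H$. Hence ${\cal A}(w)=a(w)$ for real $w$.

\subsection*{Step 4. Large arcs}

Let $T$ be large and $|w|\le T/4$. We transport $s=s_N$ along the northern quarter circle $r=T$, using the $H_0$-orthonormal components $t=(e^{-u/2}(s_1+\chi_1s_2),\,e^{u/2}s_2)$. Here $s_1,s_2$ refer to the $v$ basis. For $q=u$ and $\Lambda=-\Lambda_+$, differentiation shows that (\ref{diag}) is solved by
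\begin{equation}
U=\Lambda_++\nu\log\rho-\nu\log(r^2-wz+r\Lambda_+).
\end{equation}
At the pole $\Lambda_+=T-w$. Comparison with the normalization of $s_N$ shows that $\tau=2^{\nu/2}e^{-(U+w)/2}\,t$ tends to $(0,1)$ there. It satisfies (\ref{ode}) with $f=U$.

On this arc $|\Lambda|$ and $|\Lambda+w-z|$ are at least $T/4$. The part of ${\cal R}$ due to $J-J^0$ is thus at most $C(\rho/T)\|J-J^0\|$ per unit length. The derivative of $\chi_1$ contributes $O(e^{-T/2})$ in total. By the Cauchy-Schwarz inequality,
\[
\int|{\cal R}|\le\varepsilon_T:=C\Big(\int_{S_T}\|J-J^0\|^2\Big)^{1/2}+Ce^{-T/2}.
\]
By (\ref{key}) we can choose radii $T_n\in[2^n,2^{n+1}]$ with $\varepsilon_{T_n}\to0$. We use only these radii.

For bounded $w$ the variation of $U-\nu\log\rho$ on the arc is bounded independently of $T$, and hence so is $C_0$. The southern arc is treated in the same way after $z\to-z$, $w\to-w$, $v_1\leftrightarrow v_2$. Put $\kappa=e^{T/2}(4T)^{-\nu/2}$. At the point $(\rho,z)=(T,0)$ we have $H=1+o(1)$, and (\ref{volterra}) gives
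\begin{equation}
s_N=\kappa\left[(0,e^{w/2})+o(1)\right],\qquad
s_S=\kappa\left[(-e^{-w/2},0)+o(1)\right],
\label{equator}
\end{equation}
locally uniformly in $w$.

For all $|w|\le T/4$ the variation of $U-\nu\log\rho$ is $O(T)$. Moving that term into ${\cal R}$ and taking $f=\nu\log\rho$ gives $|s_N|,|s_S|\le e^{CT}$ at the same point. So ${\cal A}$ has exponential type.

\subsection*{Step 5. The zeros}

Let $\operatorname{Im}w>0$. The half-plane then contains one branch point of $\Lambda$, at $(\rho,z)=(\operatorname{Im}w,\operatorname{Re}w)$. Near it $\Omega$ is bounded by a multiple of the inverse square root of the distance. Transport twice around this point is therefore trivial, as one sees by shrinking the loop. Consequently a single loop based at $(T,0)$ gives the same map $P(w)$ from the sheet $\Lambda_+$ to the sheet $-\Lambda_+$ in either direction. The matrix $P$ is holomorphic in $w$.

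Take the loop which follows the southern arc, runs north close to the axis, and returns along the northern arc. Along the axis $w-z$ stays in the upper half-plane, and it ends as $e^{i\pi}(z-w)$. By (\ref{norm}), this loop and its reverse give
\[
Ps_S=e^{-i\pi\nu/2}s_N,\qquad P\hat s_N=e^{i\pi\nu/2}\hat s_S .
\]
Now $\det(s_S,\hat s_N)=-{\cal A}$. Solving for $P_{22}$ by Cramer's rule and inserting (\ref{equator}) yields
\begin{equation}
\kappa^{-2}P_{22}(w)\,{\cal A}(w)\longrightarrow2\cosh\left(w-\tfrac12i\pi\nu\right)
\end{equation}
as $T\to\infty$, locally uniformly in $\operatorname{Im}w>0$.

Each zero of ${\cal A}$ there is thus a zero of the limit, of at least the same order. Since ${\cal A}$ is positive on the real axis, all its zeros are simple and occur in pairs $\pm i\pi\xi$, with $\xi$ in the set
\[
\Xi=\{\alpha+k:\ k\in\mathbb Z,\ \alpha+k>0\}.
\]

\subsection*{Step 6. Conclusion of the proof}

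By Hadamard's factorization theorem,
\[
a(z)=a(0)\,e^{\gamma z}\prod_{\xi\in\Xi'}\left(1+\frac{z^2}{\pi^2\xi^2}\right)
\]
for some real $\gamma$ and some $\Xi'\subset\Xi$. Eq.~(\ref{aasym}) forces $\gamma=0$. Let $\alpha-l$ be the smallest element of $\Xi$. The product over all of $\Xi$ is $\Gamma(\alpha-l)^2/|\Gamma(\alpha-l+iz/\pi)|^2$, which grows like $e^{|z|}|z|^{2l-\nu}$ by Stirling's formula. Comparison with (\ref{aasym}) shows that exactly $l$ elements $\xi_1,\dots,\xi_l$ are missing from $\Xi'$.

Let $a_*$ be the right side of (\ref{gamma}). It also satisfies (\ref{aasym}), so
\begin{equation}
a(z)=a_*(z)\prod_{k=1}^l\frac{z^2+\pi^2(\alpha-k)^2}{z^2+\pi^2\xi_k^2}.
\end{equation}
For $\nu\le1$ we have $l=0$. This proves the theorem in that range, which includes the half-monopole.

For $\nu>1$ there are two alternatives. Either the missing elements are $\alpha-1,\dots,\alpha-l$, so that $a=a_*$, or else
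\[
a(0)/a_*(0)\le(1-1/\alpha)^2<1 .
\]
It remains to note that $a(0)$ is continuous in $\nu$. The bound on $d(H,H_0)$ and the $C^{1,1/2}$ bound on $g$ in Step 1 are uniform for $\nu$ in compact subsets of $(0,\infty)$. By (I) and uniqueness, $H$ depends continuously on $\nu$ on compact subsets of $X$. The bound on $g$ extends this continuity to $g(0,0)$. The ratio $a(0)/a_*(0)$ cannot jump across the gap between the two alternatives, so it equals 1 for all $\nu$. \qed

\medskip
For $\nu=1$ and $\nu=2$, Eq.~(\ref{main}) sums to
\[
\left|\coth z-\frac1z\right|\qquad\text{and}\qquad\left|\tanh z-\frac{2z}{z^2+\pi^2/4}\right| ,
\]
which are the known profiles of the Prasad-Sommerfield and Ward monopoles \cite{axial}.

For $\nu=\frac12$ we have a solution with $M_\infty=\frac12$, $E=2\pi$ and limiting holonomy ${\rm diag}(i,-i)$. On the axis,
\begin{equation}
|\Phi|=\sum_{k=0}^\infty\frac{2|z|}{z^2+\pi^2(k+\frac34)^2}.
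\end{equation}
This has a simple zero at the origin and behaves as $1-1/(2|z|)$ at large $|z|$.

\section{The Multimonopole Series of Solutions}

Now take $m$ strings with $\nu_j=\frac12$. Theorems \ref{exist} and \ref{props} give solutions with
\begin{equation}
M_\infty=\tfrac12m,\qquad E=2\pi m,\qquad m=1,2,3,\dots
\end{equation}
Every charge of the C series of Ref.~\cite{TW} is thus realized at finite energy. The energy does not depend on $p_j$ or $c_j$, so the half-monopoles are in equilibrium at any separation of their strings.

If all $p_j$ and $c_j$ are real, uniqueness gives $H(\bar\zeta,z)=\overline{H(\zeta,z)}$. Then $|\Phi|$ and the energy density are mirror symmetric in the $x_1$-$z$ plane. For $m\ge2$ there is no axial symmetry, since there are several non-removable parallel strings.

Apart from one common phase, the parameters $c_j$ cannot be changed by a gauge transformation. Suppose that the data $c_j$ and $c_j'$, on the same strings, give gauge equivalent solutions $H$ and $H'$. The equivalence preserves $D_{\bar\zeta}=\partial_{\bar\zeta}$ and $D_z-i\Phi=\partial_z$. Hence $H'=Q^\dagger HQ$, where $Q(\zeta)$ is holomorphic and has determinant one.

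The only vectors whose norm decays as $z\to+\infty$ are the multiples of $v=(1,0)$, and as $z\to-\infty$ the multiples of $(0,1)$. So $Q={\rm diag}(\mu,\mu^{-1})$. Both $H(1,0)$ and $H'(1,0)$ are asymptotic to $e^{-u}$ as $z\to+\infty$, so $|\mu|=1$ and $\mu$ is constant. The only vectors whose $H$-norm tends to zero at the $j$th string are the multiples of $(-c_j,1)$. Hence $c_j=\mu^2c_j'$ for every $j$.

The series therefore contains a $(4m-1)$-parameter family of inequivalent solutions. The same argument applies to any non-integer charges $\nu_j$.

\section{Comments}

The solutions of Ref.~\cite{TW} have half-integer charge, infinite energy and an unbounded Higgs field. Those found here have any positive real charge, a bounded Higgs field with non-zero vacuum expectation value, and the Bogomol'nyi energy $4\pi M_\infty$.

The energy is integrated over the complement of the strings, where the field equations hold. The strings themselves are boundary conditions, like ideal Aharonov-Bohm solenoids, and we assign no self-energy to them.

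Theorem \ref{nogo} bears on the numerical half-monopoles of Ref.~\cite{TNW}. No continuum configuration can have all four of the following properties: finite energy, smoothness away from one half-axis, a Higgs field bounded away from zero at infinity, and flux $2\pi$ through large punctured spheres. We have not examined the numerical data, and do not say which property is lost in the continuum limit.

We have obtained a closed form only on the axis of the single string solutions. Elsewhere the fields are determined by the uniquely solvable problem of Theorem \ref{exist}. An explicit formula off the axis, and existence with a non-zero Higgs potential, remain open.

\begin{thebibliography}{99}

\bibitem{tHP} G. 't Hooft, Nucl. Phys. B {\bf 79} (1974) 276; A. M. Polyakov, JETP Lett. {\bf 20} (1974) 194.

\bibitem{axial} M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. {\bf 35} (1975) 760; R. S. Ward, Commun. Math. Phys. {\bf 79} (1981) 317; M. K. Prasad, Commun. Math. Phys. {\bf 80} (1981) 137; P. Forg\'acs, Z. Horv\'ath and L. Palla, Phys. Lett. B {\bf 99} (1981) 232.

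\bibitem{Don84} S. K. Donaldson, Commun. Math. Phys. {\bf 96} (1984) 387.

\bibitem{Jarvis} S. Jarvis, Proc. London Math. Soc. {\bf 77} (1998) 193.

\bibitem{HMS} E. Harikumar, I. Mitra and H. S. Sharatchandra, {\it Half-monopoles and half-vortices in the Yang-Mills theory}, hep-th/0301045.

\bibitem{TW} R. Teh and K. M. Wong, {\it Half-monopole and multimonopole}, hep-th/0406059.

\bibitem{TNW} R. Teh, B. L. Ng and K. M. Wong, {\it Particles of one-half topological charge}, arXiv:1112.1492.

\bibitem{later} {\it Rotating one-half topological charge dyon}, arXiv:1208.4893; {\it Half-monopole in the Weinberg-Salam model}, arXiv:1406.0978; {\it Generalized half-dyon in SU(2) Yang-Mills-Higgs theory}, arXiv:2305.09324.

\bibitem{FHP} P. Forg\'acs, Z. Horv\'ath and L. Palla, Phys. Rev. Lett. {\bf 46} (1981) 392.

\bibitem{SS} L. M. Sibner and R. J. Sibner, Commun. Math. Phys. {\bf 144} (1992) 337.

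\bibitem{Sun} W. Sun, preprint on the Bogomolny equations on $\R^3$ with a knot singularity (cited from memory).

\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. {\bf 38} (1977) 1377.

\bibitem{Don92} S. K. Donaldson, {\it Boundary value problems for Yang-Mills fields}, J. Geom. Phys. {\bf 8} (1992) 89.

\bibitem{BS} S. Bando and Y.-T. Siu, in {\it Geometry and Analysis on Complex Manifolds} (World Scientific, 1994), Proposition 1; A. Jacob and T. Walpuski, arXiv:1603.07702, Theorem C.1.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, {\it Classical Potential Theory} (Springer, 2001), Chapters 4 and 5.

\bibitem{Simpson} C. T. Simpson, J. Amer. Math. Soc. {\bf 1} (1988) 867.

\bibitem{barrier} S. Bando, in {\it Einstein Metrics and Yang-Mills Connections} (Dekker, 1993); L. Ni, Indiana Univ. Math. J. {\bf 51} (2002) 679; G. Weinstein, Amer. J. Math. {\bf 118} (1996) 689.

\bibitem{BZM} V. A. Belinskii and V. E. Zakharov, Sov. Phys. JETP {\bf 48} (1978) 985; D. Maison, Phys. Rev. Lett. {\bf 41} (1978) 521.

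\bibitem{NM} G. Neugebauer and R. Meinel, J. Math. Phys. {\bf 44} (2003) 3407.

\end{thebibliography}

\end{document}
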